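\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\st}{\mathcal{S}}
\newcommand{\sa}{\mathcal{A}_{\rm sa}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\dE}{{\rm d}_{\cE}}
\newenvironment{Prf}[1][Proof]{\par\noindent{\em #1:\/} }{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\begin{center}
\textbf{\Large Entropy Distance: A Sharp Dimension Bound}\\[5mm]
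Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every $k$-dimensional exponential family of $N\times N$ density matrices leaves some state at entropy distance at least $\log\frac{N(N+1)}{N+k+1}$. This determines the least worst-case error of the maximum-entropy inference from $k$ observables, up to $o(1)$ for $N\ll k\ll N^2$ and up to $\log 3$ in all cases. The bound is attained by the Gibbsian family with Kramers time-reversal symmetry, which we show to be the unique smallest exponential family within one bit of all states. The reason for the bound is topological: every continuous map from the state space to a $k$-dimensional space has a fiber containing a fractional orthogonal packing of weight $\frac{N(N+1)}{N+k+1}$. Hence the bound also holds for non-linear statistics and for arbitrary inference rules.
\end{abstract}

\section{Introduction}

This introduction poses the question of how close an exponential family of given dimension can come to all quantum states, and it recalls what is known. The answer is stated in Section~\ref{sec:summary}.

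\subsection{Infomax principles and optimal exponential families}
\label{sec:question}

Let $N\geq2$ and let $\sa$ be the space of self-adjoint matrices in ${\rm Mat}(N,\bC)$, with scalar product $\langle a,b\rangle=\tr(ab)$. The \emph{state space} $\st$ consists of the positive semi-definite matrices of trace one. We write $S(\rho)=-\tr\rho\log\rho$ for the von Neumann entropy and $S(\rho,\sigma)=\tr\rho(\log\rho-\log\sigma)$ for the relative entropy.

A $k$-dimensional space $V\subset\sa$ of traceless matrices and a matrix $\theta_0\in\sa$ define a $k$-dimensional \emph{exponential family}
\[
\cE\;=\;\exp_1(\theta_0+V)\,,\qquad \exp_1(a):=e^a/\tr(e^a)\,,
\]
which is \emph{Gibbsian} if we can take $\theta_0=0$. The \emph{entropy distance} from $\cE$ is
\[
\dE(\rho)\;:=\;\inf_{\sigma\in\cE}S(\rho,\sigma)\,,\qquad\rho\in\st\,.
\]

The supremum of $\dE$ has two meanings. First, for a Gibbsian family, $\dE(\rho)$ is the relative entropy of $\rho$ from the state which the maximum-entropy principle \cite{Jaynes} infers from the mean values of the observables in $V$, see \cite{Weis,WKAZ}. So $\sup\dE$ is the worst-case error of this inference. Second, $\dE$ measures the correlations which these observables do not see. The mutual information and the many-party correlations of \cite{LPW,WKAZ} are of this form, and the infomax principles of Ay \cite{Ay} ask for their maximization.

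Weis and Knauf \cite{WK} took this maximization to the quantum setting. They found that $\dE$ can be discontinuous, and they derived first order conditions for its maximizers. These conditions do not tell us how large the maximum is. We study the value which no choice of observables can beat,
\[
D_{N,k}\;:=\;\inf_{\dim\cE=k}\;\sup_{\rho\in\st}\;\dE(\rho)\,,\qquad 0\leq k\leq N^2-1\,.
\]

For probability vectors on $N$ points this is Rauh's problem of optimally approximating exponential families \cite{Rauh}. There the lower bound $\log\frac N{k+1}$ holds, and partition models attain it if $k+1$ divides $N$. The bound has a simple reason: by Carath\'eodory's theorem, any $k$ mean values are reproduced by a distribution on $k+1$ points.

For density matrices the same reasoning produces a state of rank at most $\sqrt{k+1}$, see \cite{Barvinok,WKAZ}. This gives
\begin{equation}\label{eq:old}
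\sup\dE\;\geq\;\log\frac N{\sqrt{k+1}}
\end{equation}
for Gibbsian families, the best general estimate we know of. For $k\gg N$ it is only about half of the value found below. Testing with pure states does not help. There are $5N-7$ observables which determine every pure state among all states \cite{Chen}, and the entropy distance from their Gibbsian family vanishes on all pure states.

Two further lines of work are close to our question. The maximal distance from a subalgebra is the logarithm of its Pimsner--Popa index \cite{PP,GJL}; this rests on the linearity of the conditional expectation, which the maximum-entropy inference lacks. Topological lower bounds on the number of observables are known in tomography \cite{HMW,KVW}; they concern the exact identification of states rather than the size of the error.

\subsection{Summary of the results}
\label{sec:summary}

Throughout the article we put
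\[
\lambda_{N,k}\;:=\;\frac{N(N+1)}{N+k+1}\;\in\;[1,N]\,.
\]

\begin{Thm}\label{thm:main}
For every $k$-dimensional exponential family $\cE\subset\st$ there is a state $\rho$ of rank at most $\lceil\frac{k+1}N\rceil$ such that $\dE(\rho)\geq\log\lambda_{N,k}$.
\end{Thm}

Families of block diagonal states show that this is sharp.

\begin{Thm}\label{thm:sharp}
For all $N$ and $k$ we have $0\leq D_{N,k}-\log\lambda_{N,k}\leq\log3$. With $a:=\lfloor\frac{k+1}N\rfloor$, the difference is at most $\frac kN$ if $a=0$ and at most $\frac2a+\frac aN$ if $a\geq1$. In particular,
\[
D_{N,k}\;=\;\log\frac{N^2}k+o(1)\qquad\text{as}\quad k/N\to\infty\ \text{ and }\ k/N^2\to0\,.
\]
\end{Thm}

The lower order terms in $\lambda_{N,k}$ are not an artifact of the proof. Equality holds for $k=0$, for $k=N^2-1$, and in the following example.

\begin{Exa}[Kramers family]\label{exa:kramers}
Let $N=2n$, and realize the quaternions as $\bH=\bR\id_2+\mathfrak{su}(2)\subset{\rm Mat}(2,\bC)$. The self-adjoint part $\cQ_{\bH}$ of the real *-subalgebra ${\rm Mat}(n,\bH)\subset{\rm Mat}(N,\bC)$ consists of the Hamiltonians that commute with a time reversal of square $-1$. We call $\exp_1(\cQ_{\bH})$ the \emph{Kramers family}. Its dimension is $k=\frac12N(N-1)-1$, for which $\lambda_{N,k}=2$.
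\end{Exa}

\begin{Thm}\label{thm:kramers}
Let $N$ be even. Then $D_{N,k}=\log2$ if and only if $\frac12N(N-1)-1\leq k\leq N^2-2$. Up to unitary conjugation, the Kramers family is the only exponential family of dimension $\frac12N(N-1)-1$ with $\sup\dE\leq\log2$.
\end{Thm}

In the commutative analogue the optimal families are partitions into pairs \cite{Rauh}, and so they come from C*-subalgebras. Here the optimum comes from a real algebra. It needs $N/2$ parameters fewer than the family of states with two equal diagonal blocks.

Theorem~\ref{thm:main} is a consequence of a statement in which neither linearity nor entropy appears. Let $s(\rho)$ denote the support projection of $\rho$. A \emph{packing} is a finite list of states $\rho_i$ with numbers $w_i>0$ such that
\[
\textstyle\sum_i w_i\,s(\rho_i)\;\preceq\;\id\,.
\]
Its \emph{weight} is $\sum_iw_i$. For example, $m$ mutually orthogonal states form a packing of weight $m$. The largest weight of a packing in a given set of states is the semidefinite packing number studied by Duan and Winter \cite{DW}.

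\begin{Thm}\label{thm:fiber}
Let $f:\st\to Y$ be a continuous map to a metric space of covering dimension at most $k$. Then some fiber of $f$ contains a packing of weight $\lambda_{N,k}$, formed by states of rank at most $\lceil\frac{k+1}N\rceil$.
\end{Thm}

This is a fractional quantum version of Tverberg's theorem \cite{Tverberg}. Orthogonal supports take the place of disjoint faces of a simplex. It has the following further consequences.
\begin{itemize}
\item However a state is reconstructed from $k$ continuous parameters, the worst-case fidelity is at most $1/\lambda_{N,k}$. There is also a sharp version for states of bounded rank (Section~\ref{sec:fibers}).
\item The entropy distance from every $k$-dimensional convex family reaches $\log\lambda_{N,k}$ too. This gives a Tur\'an type bound for the Lov\'asz number of an operator system (Section~\ref{sec:further}).
\item A message with nearly $\lambda_{N,k}$ possible values can be hidden perfectly from any $k$ observables (Section~\ref{sec:further}).
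\end{itemize}

The proof borrows three ideas. Passing to the nerve of a cover and then using a mapping degree is the classical way to bound Alexandrov widths. Karasev \cite{Karasev} presents it, along with a central point theorem which is the commutative relative of Theorem~\ref{thm:fiber}. Deforming vectors into positive eigenspaces of quadratic forms goes back to Agrachev, see \cite{AL}. Lemma~\ref{lem:flag} is a form of Wielandt's minimax principle \cite{Wielandt}. The new step is to write $\rho=\sum_jx_jx_j^*$ and to test each vector $x_j$ against its own eigenvalue of the reconstructed state, the one with index near $\lambda j$. Rounding these indices according to the spectral gaps then gives the exact constant.

\section{Packings, spectra and some remarks}
\label{sec:prelim}

We relate packings to distances between states and collect the spectral estimates needed in Section~\ref{sec:degree}.

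The compact set of states of rank at most $r$ is denoted by $\st_r$. The function
\begin{equation}\label{eq:lsc}
(\rho,\sigma)\;\longmapsto\;\tr s(\rho)\sigma\;=\;\sup_{n\geq1}\tr\rho^{1/n}\sigma
\end{equation}
is lower semi-continuous on $\st\times\st$ and affine in $\sigma$. It controls the usual distances. If $\tr s(\rho)\sigma\leq1/\lambda$, then
\begin{equation}\label{eq:distances}
S(\rho,\sigma)\geq\log\lambda\,,\qquad
\tfrac12\|\rho-\sigma\|_1\geq1-\tfrac1\lambda\,,\qquad
\|\sqrt\rho\sqrt\sigma\|_1^2\leq\tfrac1\lambda\,.
\end{equation}
The first two inequalities follow by monotonicity under the measurement $(s(\rho),\id-s(\rho))$. The third, on the fidelity, follows from $\|\sqrt\rho\sqrt\sigma\|_1\leq\|\sqrt\rho\|_2\|s(\rho)\sqrt\sigma\|_2$.

\begin{Lem}\label{lem:duality}
A compact set $F\subset\st$ contains a packing of weight $\lambda>0$ if and only if for every $\sigma\in\st$ there is $\rho\in F$ with $\tr s(\rho)\sigma\leq1/\lambda$.
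\end{Lem}
\begin{Prf}
A packing satisfies $\sum_iw_i\tr s(\rho_i)\sigma\leq1$, which proves necessity. For the converse, let $\Pi$ be the set of projections $p$ such that $\tr\rho p=1$, that is $p\succeq s(\rho)$, for some $\rho\in F$. This set is compact, and so is its convex hull. By the minimax theorem,
\[
\min_{a\in{\rm conv}\,\Pi}\;\max_{\sigma\in\st}\;\tr a\sigma
\;=\;\max_{\sigma\in\st}\;\min_{a\in{\rm conv}\,\Pi}\;\tr a\sigma\;\leq\;1/\lambda\,.
\]
So some finite convex combination satisfies $\sum_it_ip_i\preceq\id/\lambda$ with $p_i\succeq s(\rho_i)$ and $\rho_i\in F$. Put $w_i:=\lambda t_i$.
\end{Prf}

Let $\mu_1(\sigma)\geq\dots\geq\mu_N(\sigma)$ be the eigenvalues of a state $\sigma$, and let $\mu_{N+1}(\sigma):=0$. Using the positive part of a self-adjoint matrix, we define
\[
G_b(\sigma)\;:=\;\big(\sigma-\mu_b(\sigma)\id\big)_+\,,\qquad b=1,\dots,N+1\,.
\]
This matrix is positive semi-definite of rank at most $b-1$, and it depends continuously on $\sigma$. Its image grows with $b$. Its kernel is spanned by the eigenvectors of $\sigma$ with eigenvalue at most $\mu_b(\sigma)$.

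\begin{Lem}\label{lem:flag}
Let $b_1\leq\dots\leq b_r$ and let $\rho=\sum_{j=1}^rx_jx_j^*$ be a state such that $G_{b_j}(\sigma)x_j=0$ for all $j$. Then $\tr s(\rho)\sigma\leq\sum_{j=1}^r\mu_{b_j}(\sigma)$.
\end{Lem}
\begin{Prf}
Orthonormalize $x_r,x_{r-1},\dots,x_1$ in this order, discarding dependent vectors. We obtain an orthonormal basis $(e_j)$ of the image of $\rho$, indexed by a subset of $\{1,\dots,r\}$, with $e_j\in{\rm span}(x_j,\dots,x_r)\subset\ker G_{b_j}(\sigma)$. Hence $\langle e_j,\sigma e_j\rangle\leq\mu_{b_j}(\sigma)$. Since no $\mu_b(\sigma)$ is negative, the claim follows by summation.
\end{Prf}

\begin{Lem}\label{lem:sampling}
Let $\lambda\geq1$ and $\lambda r<N+1$. Write $\lambda j=a_j+\varphi_j$ with an integer $a_j$ and $0\leq\varphi_j<1$. Then every state $\sigma$ satisfies
\[
\sum_{j=1}^r\big[(1-\varphi_j)\,\mu_{a_j}(\sigma)+\varphi_j\,\mu_{a_j+1}(\sigma)\big]\;\leq\;1/\lambda\,.
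\]
\end{Lem}
\begin{Prf}
The step function $\mu(t):=\mu_{\lceil t\rceil}(\sigma)$ on $(0,N+1]$ is non-negative and non-increasing, and it has integral one. The $j$-th summand is the mean of $\mu$ over $[\lambda j-1,\lambda j]$. This is at most the mean of $\mu$ over the longer interval $[\lambda j-\lambda,\lambda j]$. The longer intervals have length $\lambda$ and do not overlap.
\end{Prf}

The dimension count in the next section leads to the following condition.

\begin{Def}
A triple $(k,r,\lambda)$ of integers $k\geq0$, $r\geq1$ and a real number $\lambda\geq1$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
k+1\;\leq\;\sum_{j=1}^r\big[(N-\lambda j)_++(N+1-\lambda j)_+\big]\,.
\end{equation}
\end{Def}

\begin{Lem}\label{lem:adm}
The triple $(k,r,\lambda)$ is admissible in both of these cases.
\begin{enumerate}
\item[a)] $\lambda=\dfrac{r(2N+1)-k-1}{r(r+1)}\geq1$.
\item[b)] $\lambda=\lambda_{N,k}$ and $r=\lceil\frac{k+1}N\rceil$, where $0\leq k\leq N^2-1$.
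\end{enumerate}
\end{Lem}
\begin{Prf}
The right-hand side of (\ref{eq:adm}) is at least $\Sigma+(\lambda r-N)_+$, where
\[
\Sigma\;:=\;\sum_{j=1}^r(2N+1-2\lambda j)\;=\;r(2N+1)-\lambda r(r+1)\,.
\]
In case a) we have $\Sigma=k+1$. In case b) we have $\frac{k+1}N=\frac{N+1}\lambda-1$, hence $\lambda r<N+1\leq\lambda(r+1)$ and
\[
\Sigma-(k+1)\;=\;(N-\lambda r)\cdot\frac{\lambda(r+1)-N-1}\lambda\,.
\]
The last factor lies in $[0,1)$, so $\Sigma-(k+1)\geq-(\lambda r-N)_+$.
\end{Prf}

\begin{Rem}\label{rem:semialg}
We use the dimension theory of semi-algebraic sets, with $\dim\emptyset=-\infty$. If $\pi:A\to B$ is a semi-algebraic map, then the set $B_e$ of points whose fiber has dimension $e$ is semi-algebraic, and $\dim\pi^{-1}(B_e)=\dim B_e+e$. In particular $\dim\pi(A)\leq\dim A$. See Chapter~4, (1.5) and (1.6), in \cite{Dries}. The maps $\mu_b$ and $G_b$ are semi-algebraic by the Tarski--Seidenberg theorem.
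\end{Rem}

\begin{Rem}
The number $1/\lambda_{N,k}$ has a linear interpretation. Let $E$ be the orthogonal projection onto $\bR\id+V$. The unitarily invariant average of $\tr pE(p)$ over the pure states $p$ equals $\frac{N+k+1}{N(N+1)}$. So if $E(\rho)$ is always a state, then it is easy to find a state that $E$ reconstructs badly. In general $E(\rho)$ is not positive and, as we saw in Section~\ref{sec:question}, a non-linear inference may be perfect on all pure states. Theorem~\ref{thm:fiber} says that the same loss then occurs at some mixed state.
\end{Rem}

\section{Fibers of continuous maps}

We first treat maps from the state space into a low-dimensional subset of itself. Theorem~\ref{thm:fiber} then follows with a partition of unity.

\subsection{A degree argument}
\label{sec:degree}

\begin{Pro}\label{pro:degree}
Let $(k,r,\lambda)$ be admissible and let $P\subset\st$ be a semi-algebraic set of dimension at most $k$. For every continuous map $g:\st_r\to P$ there is $\rho\in\st_r$ with $\tr s(\rho)g(\rho)\leq1/\lambda$.
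\end{Pro}
\begin{Prf}
The terms of (\ref{eq:adm}) with $\lambda j\geq N+1$ vanish. After decreasing $r$ and restricting $g$, we may therefore assume $\lambda r<N+1$. Suppose that the claim is false. By (\ref{eq:lsc}) and compactness there is $\delta>0$ such that
\begin{equation}\label{eq:contra}
\tr s(\rho)g(\rho)\;>\;1/\lambda+\delta\qquad\text{for all }\rho\in\st_r\,.
\end{equation}
We will construct a semi-algebraic set $Z\subset(\bC^N)^r$ of dimension less than $2Nr$, and then show that $Z$ contains every vector.

\medskip\noindent\emph{Step 1: Rounding the indices.}
Let $a_j$ and $\varphi_j$ be as in Lemma~\ref{lem:sampling}. Then $1\leq a_1<\dots<a_r\leq N$. Put
\[
\textstyle q\;:=\;\big\lfloor\sum_{j=1}^r(1-\varphi_j)\big\rfloor\;\in\;\{0,\dots,r\}\,.
\]
The number $2(N-a_j)+1-\varphi_j=(N-a_j)+(N+1-\lambda j)$ is at least the $j$-th term of (\ref{eq:adm}). Summing over $j$ and taking integer parts gives
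\begin{equation}\label{eq:count}
\textstyle k+1\;\leq\;2Nr-2\sum_ja_j+q\,.
\end{equation}
For $J\subset\{1,\dots,r\}$ let $b_j(J):=a_j$ if $j\in J$, and $b_j(J):=a_j+1$ otherwise. This sequence is non-decreasing in $j$. With the gaps $\gamma_j:=\mu_{a_j}-\mu_{a_j+1}\geq0$ we have
\[
\textstyle\sum_j\mu_{b_j(J)}\;=\;\sum_j\mu_{a_j+1}+\sum_{j\in J}\gamma_j\,.
\]
The weights $1-\varphi_j$ lie in $[0,1]$ and add up to at least $q$. So the sum of the $q$ smallest gaps is at most $\sum_j(1-\varphi_j)\gamma_j$. Lemma~\ref{lem:sampling} now shows
\begin{equation}\label{eq:minJ}
\min_{|J|=q}\;\sum_j\mu_{b_j(J)}(\sigma)\;\leq\;1/\lambda\qquad\text{for all }\sigma\in\st\,.
\end{equation}

\medskip\noindent\emph{Step 2: Making ties rare.}
Let $I\subset\{1,\dots,r\}$ have $\ell+1\geq2$ elements. Consider the pairs $(\sigma,\eta)\in P\times\bR^r$ for which the numbers $\gamma_j(\sigma)+\eta_j$, $j\in I$, are all equal. They form a semi-algebraic set of dimension at most $k+r-\ell$. By Remark~\ref{rem:semialg}, its fiber over $\eta$ has dimension at most $k-\ell$, unless $\eta$ lies in a set of dimension less than $r$. We fix $\eta$ with $\sum_j|\eta_j|<\delta$ outside of these exceptional sets for all $I$.

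Call a $q$-element set $J$ \emph{optimal} at $\sigma$ if it minimizes
\[
\textstyle c_J(\sigma)\;:=\;\sum_{j\in J}\big(\gamma_j(\sigma)+\eta_j\big)
\]
among all $q$-element sets. By (\ref{eq:minJ}), every set $J$ that is optimal at $\sigma$ satisfies
\begin{equation}\label{eq:optimal}
\textstyle\sum_j\mu_{b_j(J)}(\sigma)\;\leq\;1/\lambda+\delta\,.
\end{equation}

Let $J_0(\sigma)$ be the intersection of all optimal sets. Suppose $|J_0(\sigma)|=q-\ell$ with $\ell\geq1$. Then $J_0(\sigma)$ consists of the indices $j$ at which $\gamma_j(\sigma)+\eta_j$ is strictly below the $q$-th smallest of these numbers. As the optimal set is not unique, at least $\ell+1$ of the numbers are equal to the $q$-th smallest. By the choice of $\eta$, the semi-algebraic sets
\[
P_\ell\;:=\;\{\sigma\in P\mid|J_0(\sigma)|=q-\ell\}\,,\qquad\ell=0,\dots,q\,,
\]
which partition $P$, satisfy $\dim P_\ell\leq k-\ell$.

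\medskip\noindent\emph{Step 3: The set $Z$.}
For $\sigma\in P$ consider the subspace
\[
\textstyle T(\sigma)\;:=\;\bigoplus_{j=1}^r{\rm image}\,G_{b_j(J_0(\sigma))}(\sigma)\;\subset\;(\bC^N)^r\,,
\]
and let $Z:=\bigcup_{\sigma\in P}T(\sigma)$. For $\sigma\in P_\ell$, the real dimension of $T(\sigma)$ is at most $2\sum_ja_j-2(q-\ell)$. The set $Z$ is a projection of the semi-algebraic set $\{(\sigma,\xi)\mid\sigma\in P,\ \xi\in T(\sigma)\}$. Remark~\ref{rem:semialg} and (\ref{eq:count}) give
\begin{equation}\label{eq:dimZ}
\dim Z\;\leq\;\max_{0\leq\ell\leq q}\Big[k-\ell+2\sum_ja_j-2(q-\ell)\Big]
\;=\;k+2\sum_ja_j-q\;<\;2Nr\,.
\end{equation}

\medskip\noindent\emph{Step 4: Maps of degree one.}
Let $\bS$ be the unit sphere of $(\bC^N)^r$. For $X=(x_1,\dots,x_r)\in\bS$ and $|J|=q$ we put
\[
\textstyle\rho_X:=\sum_jx_jx_j^*\,,\qquad\sigma_X:=g(\rho_X)\,,\qquad
\Phi_J(X):=\big(G_{b_j(J)}(\sigma_X)\,x_j\big)_{j=1}^r\,.
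\]
Each $\Phi_J$ is continuous, and $\langle X,\Phi_J(X)\rangle\geq0$. We claim that
\begin{equation}\label{eq:positive}
\langle X,\Phi_J(X)\rangle>0\quad\text{and}\quad\Phi_J(X)\in T(\sigma_X)
\qquad\text{if $J$ is optimal at }\sigma_X\,.
\end{equation}
Indeed, if the scalar product vanishes, then $G_{b_j(J)}(\sigma_X)x_j=0$ for all $j$, because these matrices are positive semi-definite. Lemma~\ref{lem:flag} and (\ref{eq:optimal}) then contradict (\ref{eq:contra}). The second assertion holds because $J\supset J_0(\sigma_X)$ implies $b_j(J)\leq b_j(J_0(\sigma_X))$.

For $n\in\mathbb N$ define the continuous map
\[
\Psi_n(X)\;:=\;\sum_{|J|=q}\omega_{n,J}(X)\,\Phi_J(X)\,,\qquad
\omega_{n,J}(X)\;:=\;\frac{e^{-nc_J(\sigma_X)}}{\sum_{|J'|=q}e^{-nc_{J'}(\sigma_X)}}\,.
\]
All weights are positive, so $\langle X,\Psi_n(X)\rangle>0$ by (\ref{eq:positive}). Thus the segment from $X$ to $\Psi_n(X)$ avoids the origin, and $\Psi_n/\|\Psi_n\|:\bS\to\bS$ is homotopic to the identity. In particular this map is surjective.

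Fix $\xi\in\bS$, and choose $X_n\in\bS$ such that $\Psi_n(X_n)$ is a positive multiple of $\xi$. Along a subsequence, $X_n\to X$ and $\omega_{n,J}(X_n)\to\omega_J$ for all $J$. Since the functions $c_J$ are continuous, $\omega_J=0$ unless $J$ is optimal at $\sigma_X$. The limit $\sum_J\omega_J\Phi_J(X)$ is a multiple of $\xi$. By (\ref{eq:positive}) it is non-zero and lies in $T(\sigma_X)$. Hence $\xi\in Z$. As $Z$ is a union of subspaces, we get $Z=(\bC^N)^r$, which contradicts (\ref{eq:dimZ}).
\end{Prf}

\begin{Rem}
The indices $b_j$ have to depend on $j$. With one index $b$ for all vectors, the argument needs $k<2r(N+1-b)$ and gives $\lambda=b/r$. The best such choice yields only about $N^2/(2k)$.
\end{Rem}

\subsection{Packings in a fiber}
\label{sec:fibers}

The next proposition, together with Lemma~\ref{lem:adm} b), proves Theorem~\ref{thm:fiber}.

\begin{Pro}\label{pro:fiber}
Let $(k,r,\lambda)$ be admissible and let $f:\st_r\to Y$ be a continuous map to a metric space of covering dimension at most $k$. Then some fiber of $f$ contains a packing of weight $\lambda$.
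\end{Pro}
\begin{Prf}
Closed subspaces of $Y$ have dimension at most $k$, so we may assume that $Y=f(\st_r)$ is compact. Suppose that no fiber contains such a packing. By Lemma~\ref{lem:duality}, for each $y\in Y$ there is a state $\sigma_y$ such that the set
\[
C_y\;:=\;\{\rho\in\st_r\mid\tr s(\rho)\sigma_y\leq1/\lambda\}
\]
misses $f^{-1}(y)$. This set is compact by (\ref{eq:lsc}). Hence $U_y:=Y\setminus f(C_y)$ is an open neighborhood of $y$.

The cover $(U_y)$ has a finite open refinement in which every point lies in at most $k+1$ sets. So there is a finite partition of unity $(\chi_i)$ on $Y$ such that at most $k+1$ of the $\chi_i$ are non-zero at any point, and such that $\chi_i$ vanishes outside of some $U_{y_i}$. The continuous map
\[
\textstyle g(\rho)\;:=\;\sum_i\chi_i(f(\rho))\,\sigma_{y_i}
\]
takes its values in a finite union of polytopes of dimension at most $k$. If $\chi_i(f(\rho))>0$, then $\rho\notin C_{y_i}$. Therefore $\tr s(\rho)g(\rho)>1/\lambda$ for all $\rho\in\st_r$, in contradiction to Proposition~\ref{pro:degree}.
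\end{Prf}

By an \emph{inference rule} we mean any map $h:Y\to\st$. We do not ask for continuity, which the maximum-entropy inference itself may lack \cite{WK}.

\begin{Cor}\label{cor:inference}
Let $(k,r,\lambda)$ and $f$ be as in Proposition~\ref{pro:fiber}. For every inference rule $h$ there is $\rho\in\st_r$ such that $\rho$ and $\sigma=h(f(\rho))$ satisfy the inequalities (\ref{eq:distances}).
\end{Cor}
\begin{Prf}
Apply Lemma~\ref{lem:duality} to the fiber $f^{-1}(y)$ found in Proposition~\ref{pro:fiber} and to the state $\sigma=h(y)$.
\end{Prf}

On the whole state space we can take $\lambda=\lambda_{N,k}$. For states of rank at most $r\leq N$ and for $k+1\leq2rN-r^2$, Lemma~\ref{lem:adm} a) bounds the worst-case fidelity by
\begin{equation}\label{eq:lowrank}
\frac{r(r+1)}{r(2N+1)-k-1}\,.
\end{equation}
Thus, if $r=o(N)$, any fixed positive fidelity already requires $(2-o(1))rN$ continuous parameters. Asymptotically, this is the full dimension of $\st_r$.

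\section{Optimal exponential families}

We now deduce the lower bound on the entropy distance. Then we compare it with two kinds of families whose inference is linear.

\subsection{The lower bound}

Let $\cE=\exp_1(\theta_0+V)$, and let $\pi_V$ be the orthogonal projection onto $V$. With the free energy $F(a):=\log\tr e^a$ we have for $v\in V$
\begin{equation}\label{eq:split}
S\big(\rho,\exp_1(\theta_0+v)\big)\;=\;-S(\rho)-\langle\rho,\theta_0\rangle+\big[F(\theta_0+v)-\langle\pi_V(\rho),v\rangle\big]\,.
\end{equation}
Only the bracket depends on $v$, and it is the same for all states in a fiber of $\pi_V$.

\medskip
\begin{Prf}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:fiber}, applied to $f=\pi_V|_{\st}$, gives a packing $(\rho_i,w_i)$ of weight $\lambda_{N,k}$ in one fiber, with the required bound on the ranks. Let $\varepsilon>0$. By (\ref{eq:split}) there is a single state $\sigma\in\cE$ such that $S(\rho_i,\sigma)\leq\dE(\rho_i)+\varepsilon$ for all $i$. Lemma~\ref{lem:duality} and (\ref{eq:distances}) show that $S(\rho_i,\sigma)\geq\log\lambda_{N,k}$ for some $i$. Since the packing is finite, $\varepsilon\to0$ gives $\max_i\dE(\rho_i)\geq\log\lambda_{N,k}$.
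\end{Prf}

\begin{Exa}[Many-party correlations]
The Gibbsian family of the $\ell$-local Hamiltonians on $n$ qubits has $N=2^n$ and $k+1=\sum_{j\leq\ell}\binom nj3^j$. If $\ell\leq0.189\,n$, then $k=o(N)$, and the correlation beyond $\ell$ parties reaches $n\log2-o(1)$. The same count appears in the Gilbert--Varshamov bound for stabilizer codes \cite{CRSS}. Theorem~\ref{thm:main} shows that no structure of the observables is needed for this conclusion. It applies equally to reduced density matrices of fermions or bosons, and to any symmetry sector.
\end{Exa}

\subsection{The block families}

The upper bounds come from the standard relation between an index and the relative entropy \cite{PP,GJL}.

\begin{Lem}\label{lem:index}
Let $\cQ$ be the self-adjoint part of a real *-subalgebra of ${\rm Mat}(N,\bC)$ containing $\id$, and let $E:\sa\to\cQ$ be the orthogonal projection. Suppose that $\rho\preceq mE(\rho)$ holds for all states $\rho$. Then $\cE=\exp_1(\cQ)$ satisfies $\sup\dE\leq\log m$, and every packing in a fiber of $E$ has weight at most $m$.
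\end{Lem}
\begin{Prf}
The matrix $E(\rho)$ is a state. For $0<\varepsilon<1$ the state $\sigma=(1-\varepsilon)E(\rho)+\varepsilon\id/N$ is an invertible element of $\cQ$, so it lies in $\cE$. From $\rho\preceq\frac m{1-\varepsilon}\sigma$ and the operator monotonicity of the logarithm we get $S(\rho,\sigma)\leq\log\frac m{1-\varepsilon}$. The second claim follows from $\tr s(\rho)E(\rho)\geq1/m$, since $E(\rho)$ is constant on the fiber.
\end{Prf}

For the algebra of block diagonal matrices with $m$ blocks, $E(\rho)$ is the mean of $m$ unitary conjugates of $\rho$, one of which is $\rho$ itself. So the lemma applies. We call $\exp_1(\cQ)$ a \emph{block family}.

\medskip
\begin{Prf}[Proof of Theorem~\ref{thm:sharp}]
The lower bound is Theorem~\ref{thm:main}. Enlarging a family does not increase the entropy distance. Hence for upper bounds we may use families of dimension at most $k$.

If $a=0$, then the family $\{\id/N\}$ gives
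\[
D_{N,k}-\log\lambda_{N,k}\;\leq\;\log\big(1+\tfrac k{N+1}\big)\;\leq\;\min\{\log2,\tfrac kN\}\,.
\]
If $a\geq1$, we take $m=\lceil N/a\rceil\leq(N+a-1)/a$ blocks of size at most $a$. This block family has dimension at most $Na-1\leq k$. Since $N+k+1<(a+2)N$, we obtain
\[
\frac m{\lambda_{N,k}}\;\leq\;\Big(1+\frac2a\Big)\Big(1+\frac{a-2}{N+1}\Big)\,.
\]
The logarithm of the right-hand side is at most $\frac2a+\frac aN$. The right-hand side itself is at most $3$. This is clear for $a=1$. For $2\leq a\leq N$ it is at most $(1+\frac2a)(1+\frac{a-2}{a+1})=2+\frac{a-2}{a(a+1)}$.
\end{Prf}

If $m$ divides $N$ and $k+1=N^2/m$, then equal blocks give
\[
\log m-\log\tfrac{N+m}{N+1}\;\leq\;D_{N,k}\;\leq\;\log m\,.
\]
So the bound is also asymptotically sharp whenever $N^2/(k+1)$ is a fixed integer.

\subsection{The Kramers family}

Let $N=2n$, and let $K$ be the direct sum of $n$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The space $\cQ_{\bH}$ of Example~\ref{exa:kramers} is the fixed space of the isometric involution $a\mapsto K\bar aK^*$ of $\sa$. This involution preserves positivity. Therefore $E(\rho)=\frac12(\rho+K\bar\rho K^*)\succeq\frac12\rho$, and Lemma~\ref{lem:index} applies with $m=2$. It follows that the Kramers family gives equality in Theorem~\ref{thm:main} and in Theorem~\ref{thm:fiber}.

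\begin{Rem}
For $r\leq n$ the set $E(\st_r)$ lies in the set of quaternionic states of quaternionic rank at most $r$, whose dimension is $k=2rN-2r^2-r-1$. For this $k$ the bound (\ref{eq:lowrank}) equals $\frac12$. The fidelity of $\rho$ and $E(\rho)$ is at least $\frac12$, so (\ref{eq:lowrank}) is attained for each of these ranks.
\end{Rem}

The uniqueness proof starts from the function $\tr(u\log|u|)$ on the normal space of the family. Rauh used its commutative version for the same purpose \cite{Rauh}.

\medskip
\begin{Prf}[Proof of Theorem~\ref{thm:kramers}]
Let $\cE=\exp_1(\theta_0+V)$ have dimension $k\leq N^2-2$. Put $\cQ:=\bR\id+V$ and $W:=\cQ^\perp\neq\{0\}$.

\medskip\noindent\emph{Step 1: The value $\log2$.}
Every non-zero $u\in W$ has the form $u=t(\rho_+-\rho_-)$, where $t>0$ and $\rho_\pm$ are orthogonal states in the same fiber of $\pi_V$. By (\ref{eq:split}), the function $\dE(\rho)+S(\rho)+\langle\rho,\theta_0\rangle$ is constant on this fiber. The entropy of $\bar\rho:=\frac12(\rho_++\rho_-)$ exceeds the mean of $S(\rho_+)$ and $S(\rho_-)$ by $\log2$. Hence
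\[
\tfrac12\big(\dE(\rho_+)+\dE(\rho_-)\big)\;=\;\dE(\bar\rho)+\log2\;\geq\;\log2\,.
\]
So $D_{N,k}\geq\log2$ for $k\leq N^2-2$. The Kramers family gives equality for $k\geq\frac12N(N-1)-1$. For smaller $k$ we have $\lambda_{N,k}>2$. This proves the first assertion.

From now on let $\sup\dE\leq\log2$ and $\dim\cQ=\frac12N(N-1)$, so that $\dim W=\frac12N(N+1)$. Then $\dE(\rho_+)=\dE(\rho_-)$, which means $S(\rho_-)-S(\rho_+)=\langle\rho_+-\rho_-,\theta_0\rangle$. With the convention $0\log0=0$, we get
\begin{equation}\label{eq:linear}
\tr(u\log|u|)\;=\;\langle u,\theta_0\rangle\qquad\text{for all }u\in W\,.
\end{equation}

\medskip\noindent\emph{Step 2: The spectrum of a generic $u\in W$.}
Let $W^\circ$ be the set of those $u\in W$ for which ${\rm spec}(u)\cup\{0\}$ has the largest number of elements. Fix $u\in W^\circ$, with spectral projections $p_\alpha$ of rank $n_\alpha$. Put $p_\alpha=0$ and $n_\alpha=0$ if $\alpha$ is not an eigenvalue. Let $L$ be the number of distinct non-zero eigenvalues.

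By maximality, a small perturbation of $u$ within $W$ neither splits an eigenvalue nor moves the eigenvalue zero. So $W^\circ$ is open in $W$. By first order perturbation theory, $W$ lies in the space
\[
U\;:=\;\{w\in\sa\mid p_0wp_0=0\text{ and }p_\alpha wp_\alpha\in\bR p_\alpha\text{ for all }\alpha\neq0\}\,,
\]
whose dimension is $N^2-\sum_\alpha n_\alpha^2+L$.

Choose a smooth function $\phi$ which equals $x\log|x|$ near the non-zero eigenvalues and $cx$ near zero. Here $c$ is any number different from the values $1+\log|\alpha|$ at the non-zero eigenvalues $\alpha$. For $w\in W$ and small $t$, equation (\ref{eq:linear}) shows that $\tr\phi(u+tw)$ is affine in $t$. Its second derivative at $t=0$ is, see Section~V.3 in \cite{Bhatia},
\[
H(w)\;=\;\sum_{\alpha,\beta}\frac{\phi'(\alpha)-\phi'(\beta)}{\alpha-\beta}\,\|p_\alpha wp_\beta\|_2^2\,,
\]
where the quotient is read as $\phi''(\alpha)$ for $\alpha=\beta$. So the quadratic form $H$ vanishes on $W$.

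A coefficient of $H$ is zero exactly when $\beta=-\alpha$. The radical of $H$ on $U$ therefore has dimension $\nu=\sum_{\alpha\neq0}n_\alpha n_{-\alpha}\leq\sum_\alpha n_\alpha^2$. A subspace of $U$ on which $H$ vanishes has dimension at most $\frac12(\dim U+\nu)$. Thus
\[
N^2+N\;=\;2\dim W\;\leq\;\dim U+\nu\;\leq\;N^2+L\;\leq\;N^2+N\,.
\]
It follows that $L=N$, then $\dim U=N^2$, and then $\nu=N$. In other words, every $u\in W^\circ$ is invertible and has a simple spectrum which is symmetric about zero.

\medskip\noindent\emph{Step 3: $\cQ$ is a Jordan algebra.}
The left-hand side of (\ref{eq:linear}) vanishes on the open set $W^\circ$. Hence $\theta_0\in\cQ$ and $\cE=\exp_1(\cQ)$. The polynomials $\tr w^3$ and $\tr w^5$ also vanish on $W^\circ$, and therefore on $W$. Differentiating them shows $w^2,w^4\in\cQ$ for all $w\in W$.

The derivative of the squaring map $W\to\cQ$ at $u\in W^\circ$ is $w\mapsto uw+wu$. Even on all of $\sa$ its kernel has only dimension $N$. So its rank on $W$ is at least $\dim W-N=\dim\cQ$. Consequently, the squares of the elements of $W^\circ$ fill a neighborhood of $u^2$ in $\cQ$. For $a=w^2$ in this neighborhood we have $a^2=w^4\in\cQ$. Since this is a polynomial condition on $a$, the space $\cQ$ is closed under squaring. It is then also closed under the products $ab+ba$ and $abc+cba$.

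\medskip\noindent\emph{Step 4: Identification of $\cQ$.}
The matrix $u^2$ has $n$ spectral projections $e_1,\dots,e_n$ of rank two. They are real polynomials in $u^2$, so they lie in $\cQ$. The elements of $\cQ$ near $u^2$ have only double eigenvalues. This forces $e_i\cQ e_i=\bR e_i$, because otherwise adding a small element of $e_i\cQ e_i\subset\cQ$ would split an eigenvalue of $u^2$.

For $i\neq j$ we regard $B_{ij}:=e_i\cQ e_j$ as a real space of $2\times2$-matrices. If $z\in B_{ij}$, then $z+z^*\in\cQ$, and squaring shows $zz^*\in\bR e_i$. So $B_{ij}$ consists of multiples of unitaries. Evaluation at a unit vector embeds $B_{ij}$ into $\bC^2$, whence $\dim B_{ij}\leq4$. From
\[
\textstyle n+\sum_{i<j}\dim B_{ij}\;=\;\dim\cQ\;=\;n+4\binom n2
\]
we see that all $B_{ij}$ have dimension four.

Choose orthonormal bases of the images of the $e_j$ such that $\id_2\in B_{1j}$ for all $j\geq2$. For $z\in B_{1j}$, the matrix $z+z^*=(\id_2+z)(\id_2+z)^*-\id_2-zz^*$ is scalar. So the elements of $B_{1j}$ with ${\rm Re}\,\tr z=0$ form a three-dimensional space of skew-adjoint multiples of unitaries. Each such matrix lies in $\mathfrak{su}(2)$ or in ${\rm i}\bR\id_2$. The three-dimensional space is therefore $\mathfrak{su}(2)$, and $B_{1j}=\bH$.

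Finally, for distinct $i,j\geq2$ the product $ab+ba$ shows $B_{ij}\supset B_{i1}B_{1j}=\bH$. Hence $B_{ij}=\bH$, and $\cQ=\cQ_{\bH}$ in the chosen basis.
\end{Prf}

\section{Convex families and hidden messages}
\label{sec:further}

We give two more applications and state what remains open. For convex families, in contrast to exponential ones, a pure state is always far away.

\begin{Cor}\label{cor:convex}
For every convex set $C\subset\st$ of dimension $k$ there is a unit vector $\psi\in\bC^N$ such that $\langle\psi,\sigma\psi\rangle\leq1/\lambda_{N,k}$ for all $\sigma\in C$.
\end{Cor}
\begin{Prf}
Let $(k,r,\lambda)$ be as in Lemma~\ref{lem:adm} b). Suppose that the sets $\{\rho\in\st_r\mid\tr s(\rho)\sigma>1/\lambda\}$, $\sigma\in C$, cover $\st_r$. They are open by (\ref{eq:lsc}). A finite partition of unity then yields a continuous map $g$ from $\st_r$ to a polytope in $C$ with $\tr s(\rho)g(\rho)>1/\lambda$ for all $\rho$. This contradicts Proposition~\ref{pro:degree}. So some $\rho$ satisfies $\tr s(\rho)\sigma\leq1/\lambda$ for all $\sigma\in C$. Any unit vector in the image of $\rho$ will do.
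\end{Prf}

An \emph{operator system} is a complex subspace $\cT\subset{\rm Mat}(N,\bC)$ which contains $\id$ and is closed under adjoints. Duan, Severini and Winter \cite{DSW} defined its Lov\'asz number
\[
\vartheta(\cT)\;:=\;\max\{\|\id+t\|\mid t\perp\cT,\ \id+t\succeq0\}\,.
\]
For related invariants of index type see \cite{AGS}.

\begin{Cor}
Every operator system satisfies $\vartheta(\cT)\geq\dfrac{N(N+1)}{N+\dim\cT}$.
\end{Cor}
\begin{Prf}
The states in $\cT$ form a convex set of dimension $k=\dim\cT-1$. Take $\psi$ from Corollary~\ref{cor:convex}. Every $a\in\cT$ with $a\succeq\psi\psi^*$ satisfies $1\leq\langle\psi,a\psi\rangle\leq\tr(a)/\lambda_{N,k}$. The matrix $a=2\cdot\id$ is strictly feasible, so semidefinite duality gives
\[
\lambda_{N,k}\;\leq\;\min_{a\in\cT,\;a\succeq\psi\psi^*}\tr a
\;=\;\max_{t\perp\cT,\;\id+t\succeq0}\langle\psi,(\id+t)\psi\rangle\;\leq\;\vartheta(\cT)\,.
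\]
\end{Prf}

For the operator system of a graph with $N$ vertices and $e\gg N$ edges, this agrees asymptotically with Tur\'an's bound $N^2/(N+2e)$ on the independence number. Equality holds for $\bC\id$ and for the complex span of $\cQ_{\bH}$. For the latter, $t\perp\cT$ means $K\bar tK^*=-t$, so $\id+t\succeq0$ implies $\id+t\preceq2\cdot\id$.

A packing of large weight contains many states that are almost perfectly distinguishable. We use the square-root measurement of \cite{HJSWW}.

\begin{Cor}
Let $f$ be as in Theorem~\ref{thm:fiber} and let $\lambda=\lambda_{N,k}$. For every $M\geq1$ there are $M$ states with the same value of $f$ which a measurement identifies with average probability at least $\lambda/(\lambda+M-1)$.
\end{Cor}
\begin{Prf}
Draw $\tau_1,\dots,\tau_M$ independently from the packing of Theorem~\ref{thm:fiber}, with probabilities $w_i/\lambda$. Put $A:=\sum_ms(\tau_m)$, and measure $A^{-1/2}s(\tau_m)A^{-1/2}$, $m=1,\dots,M$, on the support of $A$. For a unit vector $\psi$ in the image of $\tau_m$, outcome $m$ has probability at least $\langle\psi,A^{-1/2}\psi\rangle^2\geq1/\langle\psi,A\psi\rangle$. The expectation of $\tr\tau_mA$ is at most $1+(M-1)/\lambda$. By convexity of $x\mapsto1/x$, the expected success probability is at least $\lambda/(\lambda+M-1)$. Some choice of the states does at least as well as the expectation.
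\end{Prf}

\begin{Rem}
Two questions remain open.
\begin{enumerate}
\item[a)] When $k$ is of the order of $N$ or of $N^2$, Theorem~\ref{thm:sharp} in general leaves a bounded gap. Theorem~\ref{thm:kramers} suggests that $D_{N,k}\to\log\lceil1/\kappa\rceil$ if $k/N^2\to\kappa\in(0,1)$. We have proved this only when $\kappa\geq\frac12$ or $1/\kappa$ is an integer.
\item[b)] Theorem~\ref{thm:fiber} is fractional. We do not know whether, for linear $f$, some fiber always contains a number of exactly orthogonal states of the order of $\lambda_{N,k}$.
\end{enumerate}
\end{Rem}

\end{document}
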